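# Galois theory of clusters: irredundant closure conditions, all reducts of Mal'cev's algebra, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehtonen described both sides of the Galois connection between operations and clusters. We strengthen this result in three ways. First, we derive it from weaker closure conditions and prove that these are independent. In particular, closure under unions can be deleted from Lehtonen's list exactly when the base set is finite. Second, we give a Galois theory, with both sides described, for every reduct of Mal'cev's iterative algebra on an arbitrary set. Third, we show that the Galois closure of a single cluster on a two-element set can be $\Pi^0_1$-complete. Thus the one infinitary condition that remains on finite sets has no effective finitary replacement.

## 1. Introduction

### 1.1 Definitions

Let $A$ be a nonempty set. Operations on $A$ have positive finite arity. If $f$ is $n$-ary and $M$ is an $m\times n$ matrix over $A$, then $fM\in A^m$ is the column obtained by applying $f$ to each row.

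An $m$-ary *cluster* is a set $\Phi$ of finite multisets on $A^m$ that is closed under submultisets. We write $M\in\Phi$ if the multiset of columns of $M$ belongs to $\Phi$. An operation $f$ *preserves* $\Phi$ if
$$[M\,|\,N]\in\Phi\ \Longrightarrow\ [fM\,|\,N]\in\Phi ,$$
where $N$ may be empty. This defines a Galois connection $\operatorname{Pol}$–$\operatorname{Inv}$. A set of clusters is *Galois closed* if it equals $\operatorname{Inv}\mathcal F$ for some set $\mathcal F$ of operations.

We use the following notation.

- $\varepsilon$ is the empty multiset.
- $\mathrm{Eq}$ is the binary cluster of matrices with two equal rows.
- $\Omega_m^p$ is the cluster of all multisets on $A^m$ of size at most $p$, and $\Phi^{(p)}=\Phi\cap\Omega_m^p$.
- The *breadth* of $\Phi$ is the supremum of the sizes of its members. The empty cluster has breadth $-1$.
- The *quotient* by a multiset $S$ is $\Phi/S=\{S':S'\uplus S\in\Phi\}$. For a column $a$ we write $\Phi/a$.

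A *pp-definition*, called a conjunctive minor in [10], is a formula
$$\exists (y_v)_{v\in V}\ \bigwedge_{j\in J}\Phi_j(\bar z_j)$$
with free variables $x_1,\dots,x_m$. The sets $V$ and $J\neq\emptyset$ may be infinite, and each $\bar z_j$ is a finite tuple of variables. A matrix with rows $x_1,\dots,x_m\in A^n$ belongs to the defined cluster if there are rows $y_v\in A^n$ such that, for each $j$, the matrix with rows $\bar z_j$ belongs to $\Phi_j$.

Mal'cev's operations are
$$\begin{aligned}
(\zeta f)(x_1,\dots,x_n)&=f(x_2,\dots,x_n,x_1), & (\tau f)(x_1,x_2,\bar y)&=f(x_2,x_1,\bar y),\\
(\Delta f)(x,\bar y)&=f(x,x,\bar y), & (\nabla f)(x,\bar y)&=f(\bar y),\\
(f*g)(\bar x,\bar y)&=f(g(\bar x),\bar y),
\end{aligned}$$
where $\zeta,\tau,\Delta$ fix unary operations. We add the identity operation $\mathrm{id}$ as a constant. For $\Sigma\subseteq\{\zeta,\tau,\Delta,\nabla,*,\mathrm{id}\}$, a set of operations is *$\Sigma$-closed* if it is closed under the members of $\Sigma$. It is *locally closed* if it contains every operation that agrees, on each finite set, with one of its members of the same arity.

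### 1.2 Previous results

**Theorem (Lehtonen [10]).**

1. The sets $\operatorname{Pol}\mathcal T$, for sets $\mathcal T$ of clusters, are exactly the locally closed $\{\zeta,\tau,\nabla,*,\mathrm{id}\}$-closed sets of operations.
2. A set $\mathcal T$ of clusters is Galois closed if and only if all of the following hold:
   - it contains $\mathrm{Eq}$, the unary empty cluster and all $\Omega_1^p$;
   - it is closed under pp-definitions, arbitrary unions and quotients;
   - (*dividends*) for every $p$, if $\Omega_m^p\subseteq\Phi$ and $\Phi/S\in\mathcal T$ whenever $|S|\ge p$, then $\Phi\in\mathcal T$;
   - (*local closure*) if $\Phi^{(p)}\in\mathcal T$ for all $p$, then $\Phi\in\mathcal T$.

Galois theories for other $\Sigma$ have been built one at a time.

| $\Sigma$ | Dual objects | Authors |
|---|---|---|
| $\zeta,\tau,\Delta,\nabla,*,\mathrm{id}$ | relations | Geiger [5], Bodnarchuk et al. [2], Pöschel [13], Szabó [14] |
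| $\zeta,\tau,\Delta,\nabla,*$ | relation pairs | Harnau [6], Behrisch [1] |
| $\zeta,\tau,\Delta,\nabla$ | constraints | Pippenger [12], Couceiro–Foldes [3] |
| $\zeta,\tau,\nabla$ | generalized constraints | Hellerstein [7], Lehtonen [10] |
| $\zeta,\tau,\nabla,*$ | systems of pointed multisets | Couceiro–Lehtonen [4] |

The last line extends Lehtonen's theorem to classes without projections. There are also Galois theories for preclones [11], $S$-preclones [9] and multiple-output operations [8]. Their closed classes always contain the identity and are closed under composition.

### 1.3 New results

Consider the following conditions on a set $\mathcal T$ of clusters.

- **(C1)** $\mathrm{Eq}\in\mathcal T$.
- **(C2)** The unary cluster $\{\varepsilon\}$ belongs to $\mathcal T$.
- **(C3)** $\mathcal T$ is closed under pp-definitions.
- **(C4)** If $\Phi\in\mathcal T$, then $\Phi/a\in\mathcal T$ for every column $a$.
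- **(C5)** If $\Omega_m^1\subseteq\Phi$ and $\Phi/a\in\mathcal T$ for all $a\in A^m$, then $\Phi\in\mathcal T$.
- **(C6)** $\mathcal T$ is closed under unions of nonempty *directed* families of clusters of the same arity.

**Theorem A.**

1. For every $A$, a set of clusters is Galois closed if and only if it satisfies (C1)–(C6).
2. If $A$ is finite, this remains true with (C3) restricted to finite formulas and (C6) weakened to local closure.
3. If $A$ is infinite, some set of clusters satisfies all of Lehtonen's conditions except closure under unions, and is not Galois closed.
4. If $|A|\ge2$, none of (C1)–(C6) follows from the other five.

So closure under unions can be deleted from Lehtonen's theorem if and only if $A$ is finite. The main new step is to simulate disjunction using quotients, dividends and pp-definitions.

To treat all $\Sigma$ we need more general dual objects. An $m$-ary *language* is a set of finite words over $A^m\cup\{\#\}$, where $\#$ is a new symbol. Matrices are the words without $\#$. An $n$-ary operation $f$ *preserves* $L$ if
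$$M\#v\in L\ \Longrightarrow\ (fM)v\in L$$
for all matrices $M$ with $n$ columns and all words $v$.

A *$\Sigma$-language* is a language closed under those of the following rules whose names lie in $\Sigma$. Here $a,b$ are columns, $M,N$ are possibly empty matrices, $v$ is any word, and each rule rewrites a whole word.
$$\begin{array}{llll}
\zeta: & aM\#v\to Ma\#v, & \tau: & abM\#v\to baM\#v,\\
\Delta: & aM\#v\to aaM\#v, & \nabla: & abM\#v\to bM\#v,\\
*: & aMN\#v\to aM\#N\#v,\quad & \mathrm{id}: & a\#v\to av.
\end{array}$$

A word is determined by its *shape*, meaning the pattern of columns and symbols $\#$, together with the rows of its matrix of columns. We interpret pp-definitions in each shape separately. The language $\mathrm{Eq}$ consists of the binary words with two equal rows.

A set $\mathcal T$ of languages *interpolates* $L$ if, for each $M\#v\in L$ with $M$ a nonempty matrix, there are $L'\in\mathcal T$ and a word $u$ such that
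$$M\#u\in L'\qquad\text{and}\qquad\{b\in A^m:bu\in L'\}\subseteq\{b\in A^m:bv\in L\}.$$
This generalizes Pöschel's local closure for sets of relations [13].

**Theorem B.** Let $A$ be any nonempty set and let $\Sigma$ be any of the 64 subsets of $\{\zeta,\tau,\Delta,\nabla,*,\mathrm{id}\}$. In the Galois connection between operations and $\Sigma$-languages:

1. the closed sets of operations are exactly the locally closed $\Sigma$-closed sets;
2. a set of $\Sigma$-languages is closed if and only if it contains $\mathrm{Eq}$, is closed under pp-definitions, and contains every $\Sigma$-language that it interpolates.

This covers every reduct in the table. It also covers reducts for which I know of no earlier Galois theory, such as Mal'cev's pre-iterative algebras, where $\Sigma=\{\zeta,\tau,\Delta,*\}$. Interpolation is a stronger rule than (C4)–(C6), so Theorem B does not subsume Theorem A.

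On a finite set, a cluster has finitely many minimal nonmembers, by Dickson's lemma. We use this list, with the arity, as its finite description.

**Theorem C.** For every finite $A$ with $|A|\ge2$ there is a cluster $\Phi$ such that $\operatorname{Inv}\operatorname{Pol}\{\Phi\}$ is $\Pi^0_1$-complete under many-one reductions. This holds even if $\Phi$ and the input clusters have only minimal nonmembers of size at most two.

Hence no recursively enumerable system of rules, each with finitely many premises, derives exactly $\operatorname{Inv}\operatorname{Pol}\{\Phi\}$ from $\Phi$. The bound two is optimal. Clusters whose minimal nonmembers are singletons correspond to ordinary relations. For relations, the inclusion $\operatorname{Pol}R\subseteq\operatorname{Pol}R'$ is decided by testing operations of arity at most $|R'|$.

## 2. Two lemmas and the proof of Theorem B

The *quotient* of a language by a word is $L/v=\{w:wv\in L\}$.

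We may identify a cluster $\Phi$ with the language of all words whose columns form a member of $\Phi$. This identification respects preservation, quotients, unions and pp-definitions. So the next two lemmas also apply to clusters.

**Lemma 1.** An operation preserving all members of $\mathcal T$ preserves $\mathrm{Eq}$ and all quotients, unions and pp-definitions formed from members of $\mathcal T$. Moreover, $\mathrm{Eq}$ is a $\Sigma$-language, and quotients and pp-definitions of $\Sigma$-languages are $\Sigma$-languages.

*Proof.* The claims about $\mathrm{Eq}$ and unions are immediate. Consider an instance of one of the six rules, or a step $M\#v\to(fM)v$. It remains an instance after a suffix is appended, which proves the claims about quotients. It also changes the shape, and transforms all rows by one and the same map, in a way that makes sense for any number of rows. Applying that map to the existential witnesses proves the claims about pp-definitions. ∎

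The next lemma adapts the classical construction of [2, 5], as is also done in [10].

**Lemma 2.** Let $\mathcal T$ be a set of languages and $D$ an $m\times n$ matrix with $n\ge1$. There is a language $\Upsilon_D$, pp-definable from $\mathrm{Eq}$ and quotients of members of $\mathcal T$, such that $D\#\in\Upsilon_D$ and
$$\{b\in A^m:b\in\Upsilon_D\}=\{fD: f\in\operatorname{Pol}\mathcal T\text{ is $n$-ary}\}.$$
If $A$ is finite, the definition can be chosen finite.

*Proof.* Take an existential variable $y_r$ for each $r\in A^n$. Include the atoms $\mathrm{Eq}(x_i,y_{d_i})$, where $d_1,\dots,d_m$ are the rows of $D$. Whenever $L\in\mathcal T$ and $M\#u\in L$, where $M$ has rows $r_1,\dots,r_k\in A^n$, include the atom
$$(L/u)(y_{r_1},\dots,y_{r_k}).$$

In the shape of $D\#$, the choice $y_r=r$ shows that $D\#\in\Upsilon_D$.

In the shape of a single column, an assignment to the $y_r$ is a function $f:A^n\to A$. The displayed atom says that $(fM)u\in L$. So the displayed atoms together say that $f\in\operatorname{Pol}\mathcal T$, and the equality atoms say that $b=fD$.

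If $A$ is finite, keep the equality atoms and one violated atom for each of the finitely many $n$-ary $f\notin\operatorname{Pol}\mathcal T$. ∎

**Proof of Theorem B(1).** Let $L$ be a $\Sigma$-language. A failure of preservation involves finitely many values of an operation, so $\operatorname{Pol}\{L\}$ is locally closed.

For $\sigma\in\{\zeta,\tau,\Delta,\nabla\}$, the rule $\sigma$ has the form $M\#v\to M'\#v$, where
$$(\sigma f)M=fM'. \tag{1}$$
This accounts for all $f$ except unary operations that $\sigma$ fixes by convention. Hence $\operatorname{Pol}\{L\}$ is closed under $\sigma$ if $\sigma\in\Sigma$. The rule $\mathrm{id}$ says that the identity preserves $L$. If $*\in\Sigma$ and $f,g$ preserve $L$, then membership in $L$ passes along
$$MN\#v\ \to\ M\#N\#v\ \to\ (gM)N\#v\ \to\ \bigl((f*g)(MN)\bigr)v .$$
Thus every Galois closed set of operations is locally closed and $\Sigma$-closed.

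Conversely, let $\mathcal F$ be locally closed and $\Sigma$-closed. Let $\operatorname{val}(w)$ be the set of columns $b$ such that $w$ can be turned into the one-letter word $b$ by zero or more steps $M\#v\to(fM)v$ with $f\in\mathcal F$. For a matrix $M$ with $n\ge1$ columns,
$$\operatorname{val}(M\#v)=\bigcup_{f\in\mathcal F\ n\text{-ary}}\operatorname{val}\bigl((fM)v\bigr). \tag{2}$$

If $w\to w'$ is an instance of a rule in $\Sigma$, then $\operatorname{val}(w')\subseteq\operatorname{val}(w)$. For $\zeta,\tau,\Delta,\nabla$ this follows from (1) and (2). For $\mathrm{id}$ it follows from (2). For $*$, apply (2) twice to $w'$ and use that $\mathcal F$ is closed under $*$. Therefore, for each $R\subseteq A^m$,
$$L_R=\{w:\operatorname{val}(w)\subseteq R\}$$
is a $\Sigma$-language. By (2), every member of $\mathcal F$ preserves it.

Let $g\notin\mathcal F$ be $n$-ary. By local closure there is a matrix $M$ such that $gM$ is not in $R=\{fM:f\in\mathcal F\ n\text{-ary}\}$. Then $M\#\in L_R$ and $gM\notin L_R$. So $g$ does not preserve $L_R$, and $\mathcal F$ is Galois closed. ∎

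**Proof of Theorem B(2).** Suppose that $f\in\operatorname{Pol}\mathcal T$, that $\mathcal T$ interpolates $L$, and that $M\#v\in L$ with $M$ of the right width. For $L',u$ as in the definition, $(fM)u\in L'$, and so $(fM)v\in L$. Together with Lemma 1, this proves necessity.

Now let $\mathcal T$ satisfy the conditions. It interpolates each quotient $L/w$ of a member $L$: given $M\#v\in L/w$, take $L'=L$ and $u=vw$. So $\mathcal T$ is closed under quotients and contains every $\Upsilon_D$.

Let $L$ be a $\Sigma$-language preserved by $\operatorname{Pol}\mathcal T$, and let $D\#v\in L$. Every column $b\in\Upsilon_D$ equals $fD$ for some $f\in\operatorname{Pol}\mathcal T$, so $bv\in L$. Taking $L'=\Upsilon_D$ and $u$ empty shows that $\mathcal T$ interpolates $L$. Hence $L\in\mathcal T$. ∎

## 3. Proof of Theorem A

### 3.1 Parts 1 and 2

Every operation preserves $\mathrm{Eq}$ and all $\Omega_m^p$. By Lemma 1, Galois closed sets satisfy (C1)–(C4) and (C6). Condition (C6) implies local closure.

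For (C5), let $\Omega_m^1\subseteq\Phi$, let $f$ preserve all $\Phi/a$, and let $[M|N]\in\Phi$. If $N$ is empty, then $[fM|N]\in\Omega_m^1\subseteq\Phi$. Otherwise apply preservation of $\Phi/a$ for a column $a$ of $N$.

Conversely, let $\mathcal T$ satisfy the conditions of part 1 or of part 2. In both cases $\mathcal T$ is locally closed and closed under all quotients.

**Step 1: truncations.** By (C2) and (C3), $\Omega_m^0\in\mathcal T$. Its quotient by a column is empty, so $\mathcal T$ contains the empty cluster of each arity. Since $\Omega_m^{p+1}/a=\Omega_m^p$, induction using (C5) gives $\Omega_m^p\in\mathcal T$. Thus $\Phi\in\mathcal T$ implies $\Phi^{(p)}\in\mathcal T$.

**Step 2: the union of two members of finite breadth.** If $|A|=1$, the clusters of a given arity form a chain and there is nothing to prove. So let $0,1\in A$ be distinct.

Write columns of height $m+2$ as $(a,u,v)$ with $a\in A^m$, and call such a column *flagged* if $u\ne v$. For an $m$-ary cluster $\Phi$, let $G(\Phi)$ consist of the matrices that

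- have no flagged column, or
- have exactly one flagged column, and give a member of $\Phi$ when this column and the last two rows are deleted.

This is a cluster. We claim that $G(\Phi)\in\mathcal T$ whenever $\Phi\in\mathcal T$ has finite breadth, and argue by induction on the breadth.

The cluster $G(\emptyset)$ is defined by $\mathrm{Eq}(u,v)$. If $\Phi\neq\emptyset$, then $\varepsilon\in\Phi$, so $\Omega_{m+2}^1\subseteq G(\Phi)$. The quotient of $G(\Phi)$ by a flagged column is defined by $\Phi(\bar x)\wedge\mathrm{Eq}(u,v)$. Its quotient by an unflagged column $(a,u,u)$ is $G(\Phi/a)$, which belongs to $\mathcal T$ by induction. Now (C5) proves the claim.

Let $\Phi_1,\Phi_2\in\mathcal T$ be $m$-ary and of finite breadth. Fix any column $c=(a,0,1)$ and put
$$\begin{aligned}
\Theta(\bar x,u,v)&=\exists w\ \bigl(G(\Phi_1)(\bar x,u,w)\wedge G(\Phi_2)(\bar x,w,v)\bigr),\\
\Lambda(\bar x)&=\exists u\ (\Theta/c)(\bar x,u,u).
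\end{aligned}$$
Then $\Lambda\in\mathcal T$. We show that $\Lambda=\Phi_1\cup\Phi_2$.

Let $M\in\Lambda$. In the extra column $c$, the entry of the witness $w$ differs from $0$ or from $1$. So this column is flagged in one of the two atoms, and that atom gives $M\in\Phi_1$ or $M\in\Phi_2$.

Conversely, let $M\in\Phi_1$. Choose $u=v=w$ on the columns of $M$, and $w=1$ in column $c$. In the first atom only $c$ is flagged, and in the second no column is flagged. So $M\in\Lambda$. If $M\in\Phi_2$, choose $w=0$ in column $c$ instead.

**Step 3: arbitrary unions.** Let $\Phi=\bigcup_j\Phi_j$ be a nonempty union of $m$-ary members of $\mathcal T$. By Steps 1 and 2, all finite subunions of $\Phi^{(p)}=\bigcup_j\Phi_j^{(p)}$ belong to $\mathcal T$. If $A$ is finite, then $\Phi^{(p)}$ is one of them. Otherwise (C6) gives $\Phi^{(p)}\in\mathcal T$. By local closure, $\Phi\in\mathcal T$.

**Step 4: every $\Phi\in\operatorname{Inv}\operatorname{Pol}\mathcal T$ belongs to $\mathcal T$.** The truncations of $\Phi$ are also invariant. By local closure we may therefore assume that $\Phi$ has finite breadth, and we use induction on it. Step 1 covers breadth at most $0$.

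For positive breadth, consider $\widehat\Phi=\Phi\cup\Omega_m^1$, as in [10]. Each $\widehat\Phi/a$ is either $\{\varepsilon\}$ or the invariant cluster $\Phi/a$, which has smaller breadth. So $\widehat\Phi\in\mathcal T$ by (C5).

Let $\Upsilon$ be the union of the clusters $\Upsilon_D$ of Lemma 2 over all nonempty matrices $D\in\Phi$. Then $\Upsilon\in\mathcal T$ by Step 3, and $\Phi\subseteq\Upsilon$. Every singleton in $\Upsilon$ has the form $\{fD\}$ with $f\in\operatorname{Pol}\mathcal T$ and $D\in\Phi$, so it belongs to $\Phi$. Hence $\Phi=\widehat\Phi\cap\Upsilon\in\mathcal T$. ∎

### 3.2 Part 3

Let $\kappa=|A|$ be infinite. Identify $A$ with the ordinal $\kappa+1$, which is compact and Hausdorff in the order topology. Let $X$ range over the finite sets of non-limit ordinals below $\kappa$ that contain $0$, directed by inclusion. Define
$$t_X(x)=\max\{y\in X:y\le x\}.$$
These maps have three properties.

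- Each $t_X$ is locally constant, since its fibres are intervals cut at non-limit ordinals.
- If $X\subseteq Y$, then $t_Xt_Y=t_X$.
- For each $x$, the net $t_X(x)$ converges to $x$. For non-limit $x$ it is eventually equal to $x$. For limit $x$, the successor ordinals below $x$ are cofinal in $x$.

Call an $m$-ary cluster *topologically closed* if, for each $n$, its matrices with $n$ columns form a closed subset of $A^{m\times n}$. Let $\mathcal T$ consist of the topologically closed clusters preserved by all $t_X$.

This set contains $\mathrm{Eq}$, $\emptyset$ and all $\Omega_m^p$. It is locally closed and closed under quotients. It is also closed under pp-definitions: in each width the atoms define a closed subset of a compact power of $A$, and its projection is closed.

To check (C5), let $\Omega_m^1\subseteq\Phi$ and let all $\Phi/a$ belong to $\mathcal T$. As shown in §3.1, every $t_X$ preserves $\Phi$. Topological closedness is clear in widths $0$ and $1$. Let $[a|N]$, with $N$ nonempty, lie in the closure of $\Phi$.

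Since $t_Y$ is locally constant, some matrix in $\Phi$ has the same entrywise image under $t_Y$ as $[a|N]$. Applying $t_Y$ to each of its columns gives $[t_Ya\,|\,t_YN]\in\Phi$. For $X\subseteq Y$, applying $t_X$ to the first column gives $[t_Xa\,|\,t_YN]\in\Phi$.

The cluster $\Phi/t_Xa$ is topologically closed, so taking the limit over $Y$ gives $[t_Xa\,|\,N]\in\Phi$. The cluster $\Phi/N$ is also topologically closed, because $N$ is nonempty. Taking the limit over $X$ gives $[a|N]\in\Phi$. This proves (C5).

Closure under dividends for general $p$ follows by applying (C5) to the clusters $\Phi/S$ with $|S|=p-1,\dots,0$ in turn.

Finally, for $\alpha<\kappa$ the unary cluster $\{\varepsilon\}\cup\{\{x\}:x\le\alpha\}$ belongs to $\mathcal T$. The union of this chain is not topologically closed. So $\mathcal T$ fails (C6) and is not Galois closed. ∎

### 3.3 Part 4

Fix distinct $0,1\in A$, and let $\mathbf 0$ denote an all-zero column. For each condition we give a set that fails it and satisfies the other five.

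**(C1).** Take the clusters in which membership depends only on the size of a multiset. Only (C5) needs comment. If all $\Phi/a$ have this property, then in a member of $\Phi$ with at least two columns, any one column can be changed arbitrarily. Together with $\Omega_m^1\subseteq\Phi$, this gives the property for $\Phi$.

**(C2).** Take the clusters closed under appending the column $\mathbf 0$. For (C3), append $0$ to every witness. For (C5), a nonempty member can be extended by using the quotient by one of its columns, and $\varepsilon$ can be extended because $\Omega_m^1\subseteq\Phi$. Conditions (C1), (C4) and (C6) are immediate.

**(C3).** Take all clusters of arity at most two.

**(C4).** Take the clusters that contain $\{\mathbf 0\}$ if they contain any singleton. For (C3), use all-zero witnesses. Conditions (C1), (C2), (C5) and (C6) are immediate. The unary cluster $\Omega_1^1\cup\{\{1,1\}\}$ belongs to the set, but its quotient by $1$, namely $\{\varepsilon,\{1\}\}$, does not.

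**(C5).** Take the clusters closed under overwriting one column by a copy of another. For (C3), overwrite the witnesses in the same way. Conditions (C1), (C2), (C4) and (C6) are immediate. The binary cluster of matrices with at most one nonconstant column is preserved by every operation but is not in this set. So the set is not Galois closed, and by part 1 it fails (C5).

**(C6).** For infinite $A$, use §3.2. For finite $A$, let $\mathcal O_n$ be the set of operations of arity at least $n$, and take the increasing union $\mathcal T=\bigcup_n\operatorname{Inv}\mathcal O_n$. Conditions (C1), (C2), (C4) and (C5) hold because each instance has finitely many premises.

By compactness, an infinite pp-definition defines the intersection of the clusters defined by its finite subformulas. These form a downward directed family. By Dickson's lemma there is no infinite strictly decreasing chain of $m$-ary clusters, so the family has a least member. Hence (C3) holds too.

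Every cluster of finite breadth belongs to $\mathcal T$, since operations of large arity preserve it vacuously. The unary cluster of all multisets of zeros does not, since the constant operations with value $1$ violate it in every arity. So (C6) fails. ∎

## 4. Proof of Theorem C

Let $A$ be finite, and let $b$ bound the multiplicities in the minimal nonmembers of a cluster. Membership in the cluster is unchanged when multiplicities are capped at $b$. In the definition of preservation it therefore suffices to consider $N$ with multiplicities at most $b$. So preservation by a given operation is decidable, and $\operatorname{Inv}\operatorname{Pol}\{\Phi\}$ is a $\Pi^0_1$ set.

We prove hardness for $A=\{0,1\}$ and pass to larger sets at the end. A Boolean function is regarded as a function on the subsets of its set of variables. A *subfunction* is obtained by fixing some variables to constants and renaming the others bijectively.

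### 4.1 Tilings

We use the standard encoding of computations by tilings, which goes back to Wang and Büchi.

**Lemma 3.** There are a finite alphabet $\Gamma$, a set $\mathcal W$ of $2\times3$ arrays over $\Gamma$, a $\Sigma^0_1$-complete set $H\subseteq\mathbb N$, and a computable sequence of nonempty words $w_n$ with the following properties. Call $c:\mathbb N^2\to\Gamma$ an *$n$-tiling* if its row $0$ begins with $w_n$ and all its $2\times3$ blocks lie in $\mathcal W$.

1. If $n\in H$, there are an $n$-tiling $c$ and $N\ge1$ with $c(i,j)=c(\min(i,N),\min(j,N))$ for all $i,j$.
2. If $n\notin H$, the rows of every $n$-tiling are pairwise distinct.

*Proof.* Take a deterministic Turing machine with a one-way infinite tape and a $\Sigma^0_1$-complete halting set $H$. We may assume that it never visits the end marker in cell $0$ and never writes the blank symbol. After adding a step counter, it never repeats a configuration before halting. Write configurations as infinite words, with the state attached to the scanned symbol, and let halting configurations repeat forever.

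Let $\mathcal W$ impose three rules: the end marker is copied to the next row; a plain blank is followed in its row by a plain blank; and the lower middle symbol of a block is determined by the upper three according to the machine. Let $w_n$ be the initial configuration on input $n$, up to and including its first plain blank. The only $n$-tiling is then the sequence of configurations on input $n$, and both claims follow. ∎

### 4.2 Clusters that forbid subfunctions

Let $K$ be a set of $k=|\Gamma|+7$ variables. Fix a tree $\mathcal G$ on $K$ consisting of three paths of lengths $1$, $2$ and $k-4$ with a common endpoint. It has no nontrivial automorphism.

A *system* on a finite set $V$, disjoint from $K$, is a family $F=(F_e)$ of monotone Boolean functions on $V$, indexed by the edges of $\mathcal G$, with $F_e(\emptyset)=0$ and $F_e(V)=1$. We write $F(Y)$ for the vector $(F_e(Y))_e$. An element $x\in V$ is *visible* if $F(\{x\})\ne0$.

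The *code* of $F$ is the following monotone function of $B\subseteq K$ and $Y\subseteq V$:
$$[F](B,Y)=1\iff |B|\ge3,\ \text{ or $B$ is an edge of $\mathcal G$ and }F_B(Y)=1 .$$
Let $s(B)=1$ iff $|B|\ge3$, and let $t(B)=1$ iff $|B|\ge3$ or $B$ is an edge. Both $s$ and $t$ depend on every variable in $K$. A monotone function $h$ on $K\cup V$ is a code if and only if
$$h(\cdot,\emptyset)=s\quad\text{and}\quad h(\cdot,V)=t. \tag{3}$$

A *test* $\theta(x_1,\dots,x_d,Y)$, with $d\ge1$, is a Boolean combination of statements $F_e(Z)=1$, where each $Z$ is a union of some of $\{x_1\},\dots,\{x_d\},Y$. A system *realizes* $\theta$ if $\theta$ holds for some visible $x_1,\dots,x_d$, not necessarily distinct, and some $Y\subseteq V$.

Given $\theta$, put $\Xi=\{\xi_1,\dots,\xi_d,\eta,\omega\}$. Regard Boolean functions on $K\cup\Xi$ as columns of height $2^{k+d+2}$.

- A family of columns is *admissible* if all are monotone and each variable in $K\cup\{\xi_1,\dots,\xi_d\}$ is essential in at most one member, counted with multiplicity.
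- A column is *bad* if it is the code of a system on $\Xi$ in which all $\xi_i$ are visible and $\theta(\xi_1,\dots,\xi_d,\{\eta\})$ holds.

Let $\Phi_\theta$ be the cluster of admissible multisets with no bad member. Its minimal nonmembers have size at most two and are computable from $\theta$.

**Lemma 4.** A Boolean function $f$ preserves $\Phi_\theta$ if and only if $f$ is monotone and no subfunction of $f$ is the code of a system realizing $\theta$.

*Proof.* Let $f$ preserve $\Phi_\theta$. Substituting $\xi_1$ for one variable and constants for the others shows that $f$ is monotone.

Suppose that $[F]$ is a subfunction of $f$, and that $x_1,\dots,x_d,Y$ realize $\theta$ in the system $F$ on $V$. Substitute the appropriate constants for the fixed variables, keep the variables in $K$, and for $v\in V$ substitute
$$\omega\ \vee\bigvee_{i:\,x_i=v}\xi_i\ \vee\ \begin{cases}\eta&\text{if }v\in Y,\\0&\text{otherwise.}\end{cases}$$
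These columns form an admissible family. None is bad, since each depends on at most one variable in $K$. But applying $f$ gives a bad column, a contradiction.

Conversely, suppose that $f$ is monotone and does not preserve $\Phi_\theta$. Applying a monotone function to part of an admissible family leaves it admissible. So there is an admissible family $(h_v)$, indexed by the variables of $f$ and without bad members, such that $h=f((h_v)_v)$ is bad. Let $K_v$ be the set of variables in $K$ that are essential in $h_v$. These sets are disjoint and cover $K$.

*We cannot have $2\le|K_v|<k$.* Here we use Ashenhurst's counting argument for disjoint decompositions. Set the variables in $\Xi$ to $0$. For $B_0\subseteq K_v$, the function $B\mapsto s(B_0\cup B)$ on $K\setminus K_v$ depends on $B_0$ only through the bit $h_v(B_0,\emptyset)$. So there are at most two such functions. But if $|K_v|=2$, the sizes $|B_0|=0,1,2$ give three distinct functions. If $3\le|K_v|<k$, the sizes $1,2,3$ do.

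*We cannot have $K_v=K$.* Otherwise $h(B,I)=\varphi_I(h_v(B,I))$ for $I\subseteq\Xi$, where $\varphi_I$ is a monotone unary function that increases with $I$. By (3), $\varphi_\emptyset$ and $\varphi_\Xi$ are nonconstant, so both are the identity. Hence every $\varphi_I$ is the identity, and $h_v=h$ is bad.

Thus each $\alpha\in K$ is essential in exactly one column $h_{v(\alpha)}$, and the $v(\alpha)$ are distinct. Both $s$ and $t$ depend on $\alpha$. So $h_{v(\alpha)}(\cdot,I)$ equals $\alpha$ for $I=\emptyset$ and $I=\Xi$, and by monotonicity for all $I$. Rename $v(\alpha)$ as $\alpha$.

The remaining columns depend only on $\Xi$. Fix each variable $v$ with $h_v$ constant to that constant, and let $V$ be the set of unfixed variables outside $K$. The resulting subfunction $f'$ satisfies
$$h(B,I)=f'(B,\rho(I)),\qquad\text{where }\rho(I)=\{v\in V:h_v(I)=1\}.$$
Since $\rho(\emptyset)=\emptyset$ and $\rho(\Xi)=V$, (3) shows that $f'=[F]$ for a system $F$ on $V$. Moreover $h=[F\circ\rho]$.

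Each $\xi_i$ is visible, so $\rho(\{\xi_i\})$ contains an element $x_i$. By admissibility, $h_{x_i}$ is the only column depending on $\xi_i$. Hence
$$\rho(I\cup\{\xi_i\})=\rho(I)\cup\{x_i\}\qquad\text{for all }I\subseteq\Xi .$$
So the $x_i$ are visible in $F$, and $x_1,\dots,x_d,\rho(\{\eta\})$ realize $\theta$. ∎

### 4.3 The tests

The tree $\mathcal G$ has $|\Gamma|+6$ edges. Fix once and for all a naming of the corresponding components of a system as
$$P_0,\ P_1,\ U_0,\ U_1,\ E_0,\ E_1,\ C_\gamma\quad(\gamma\in\Gamma).$$
Write $Y+x$ for $Y\cup\{x\}$, and abbreviate $E_i(\{x,y\})$ to $E_i(x,y)$, and similarly for other components. Say that $x$ has *sort $i$* if $P_i(\{x\})=1$. Write $x\to y$ if, for some $i$, the element $x$ has sort $i$ and $E_i(x,y)=1$.

A system $F$ is *correct* if the following hold for all visible elements, all sets $Y$ and $i\in\{0,1\}$.

- **(S1)** If $F(Y)=0$, then $F(Y+x+y)=F(\{x,y\})$.
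- **(S2)** Each $x$ has exactly one sort. If $E_i(x,y)=1$, then $x,y$ have different sorts. If $x,y$ have different sorts, then $C_\gamma(x,y)=1$ for exactly one $\gamma$, called the *colour* of $\{x,y\}$.
- **(S3)** $E_i(Y+x+y)\le E_i(Y+x)\vee E_i(Y+y)\vee E_i(x,y)$.
- **(S4)** If $x$ has sort $i$, then $U_i(Y+x)=U_i(Y)\le E_i(Y+x)$.
- **(S5)** Suppose that $x_0$ has sort $0$, $y_0$ has sort $1$, $x_0\to x_1\to x_2$, and $y_0\to y_1\to\dots\to y_4$. Then there is an array $(\gamma_{ab})\in\mathcal W$ with $C_{\gamma_{ab}}(x_{2a},y_{2b})=1$ for $a\in\{0,1\}$ and $b\in\{0,1,2\}$.

Let $\theta_*$ be the test, with $d=8$, saying that one of these conditions fails. A system is correct exactly when it does not realize $\theta_*$.

For $w_n=\gamma_0\cdots\gamma_{r-1}$, let $\theta_n$ be the test in the variables $x_0,\dots,x_{2r-1}$ saying that
$$x_0\text{ has sort }0,\qquad x_0\to x_1\to\dots\to x_{2r-1},\qquad C_{\gamma_j}(x_0,x_{2j+1})=1\quad(j<r).$$
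Put $\Phi=\Phi_{\theta_*}$ and $\Psi_n=\Phi_{\theta_n}$. We prove that
$$n\in H\iff\text{some operation preserves $\Phi$ but not $\Psi_n$.} \tag{4}$$

### 4.4 From an operation to a halting computation

Let $f$ preserve $\Phi$ but not $\Psi_n$. By Lemma 4, every system whose code is a subfunction of $f$ is correct, and one such system $F$, on a set $V$, realizes $\theta_n$.

Choose a maximal $Y\subseteq V$ with $F(Y)=0$, and define $F'(Z)=F(Y\cup Z)$ on $V\setminus Y$. This is a system whose code is a subfunction of $f$, so it is correct. By maximality, all its elements are visible. The witnesses for $\theta_n$ are visible in $F$, so they lie outside $Y$. By (S1), they also realize $\theta_n$ in $F'$. We may therefore assume that all elements of $V$ are visible. Let $V_i$ be the set of elements of sort $i$.

We claim that every $x\in V_i$ has some $y$ with $x\to y$. We have $U_i(V)=1$. Removing the elements of $V_i$ one at a time, (S4) gives $U_i(V_{1-i})=1$, and then $E_i(V_{1-i}+x)=1$.

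Take a minimal $Z\subseteq V_{1-i}+x$ with $E_i(Z)=1$. It is nonempty. If $|Z|\ge3$, apply (S3) to two distinct elements of $Z$ and the set of the remaining ones; this contradicts minimality. So by (S2), $Z$ consists of two elements of different sorts. Thus $Z=\{x,y\}$ with $x\to y$, as claimed.

Extend the witnesses for $\theta_n$ to an infinite walk $x_0\to x_1\to\cdots$. Its sorts alternate. Let $c(i,j)$ be the colour of $\{x_{2i},x_{2j+1}\}$. By (S5) and $\theta_n$, this is an $n$-tiling. Since $V$ is finite, two of its rows coincide. Lemma 3 gives $n\in H$.

### 4.5 From a halting computation to an operation

Let $n\in H$, and take $c$ and $N$ from Lemma 3. Put $V_0=\{p_0,\dots,p_N\}$, $V_1=\{q_0,\dots,q_N\}$ and $V=V_0\cup V_1$. Define a system $F$ on $V$ by
$$\begin{aligned}
P_i(Y)=1&\iff Y\cap V_i\ne\emptyset,\\
U_i(Y)=1&\iff Y\supseteq V_{1-i},\\
E_0(Y)=1&\iff Y\supseteq\{p_j,q_j\}\text{ for some }j,\\
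E_1(Y)=1&\iff Y\supseteq\{q_j,p_{\min(j+1,N)}\}\text{ for some }j,\\
C_\gamma(Y)=1&\iff Y=V,\text{ or }Y\supseteq\{p_i,q_j\}\text{ for some $i,j$ with }c(i,j)=\gamma .
\end{aligned}$$

Here $F(Y)=0$ only for $Y=\emptyset$, which gives (S1). Conditions (S2)–(S4) follow directly from the definitions. The only arrows are $p_j\to q_j\to p_{\min(j+1,N)}$, so (S5) follows from the properties of $c$. The walk starting at $p_0$ realizes $\theta_n$.

By Lemma 4, $f=[F]$ does not preserve $\Psi_n$. To show that it preserves $\Phi$, it suffices to show that every subfunction of $f$ that is a code equals $f$, up to renaming the elements of $V$.

Consider such a subfunction. Let $I\cup J$, with $I\subseteq K$ and $J\subseteq V$, be the $k$ variables renamed to $K$. Let $B_0\subseteq K$ and $X\subseteq V$ be the variables fixed to $1$. By (3),
$$f(B_0\cup B,X\cup Z)=1\iff|B|+|Z|\ge3\qquad(B\subseteq I,\ Z\subseteq J). \tag{5}$$

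Each $F_e$ either has a single minimal true set or has only minimal true sets of size at most two. This property passes to nonconstant subfunctions. For $B=\emptyset$, the function of $Z$ on the left of (5) is constant or a subfunction of some $F_e$. The function $|Z|\ge3$ on four or more variables lacks the property. Hence $|J|\le3$ and $|I|\ge4$.

Taking $|B|=2$ and $Z=\emptyset$ in (5) shows that $B_0=\emptyset$. If $J$ were nonempty, taking $|B|=2$ and $|Z|=1$ would show that every pair in $I$ is an edge of the tree $\mathcal G$, which is impossible. So $J=\emptyset$ and $I=K$. Now (5) gives $F(X)=0$, so $X=\emptyset$.

Let $V'\subseteq V$ be the set of unfixed variables. By the second equation in (3), the renaming of $K$ maps the graph $\{e:F_e(V')=1\}$ onto $\mathcal G$. Counting edges shows that this subgraph is all of $\mathcal G$. The renaming is therefore an automorphism of $\mathcal G$, hence the identity. Finally, $U_0(V')=U_1(V')=1$ gives $V'=V$.

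This proves (4). Thus $n\mapsto\Psi_n$ is a many-one reduction of the complement of $H$ to $\operatorname{Inv}\operatorname{Pol}\{\Phi\}$.

### 4.6 Larger base sets

Let $A\supseteq\{0,1\}$ be finite, and regard $\Phi$ and $\Psi_n$ as clusters on $A$. The additional minimal nonmembers are singletons. Both clusters contain all multisets of the constant columns $0$ and $1$. So an operation on $A$ preserves either cluster if and only if it preserves the set $\{0,1\}$ and its Boolean restriction preserves that cluster. Every Boolean function extends to $A$, so (4) holds on $A$ as well. ∎

## References

1. M. Behrisch, Galois theory for semiclones, *Algebra Universalis* 76 (2016); arXiv:1509.06355.
2. V. G. Bodnarchuk, L. A. Kaluzhnin, V. N. Kotov, B. A. Romov, Galois theory for Post algebras I, II, *Cybernetics* 5 (1969), 243–252, 531–539.
3. M. Couceiro, S. Foldes, On closed sets of relational constraints and classes of functions closed under variable substitutions, *Algebra Universalis* 54 (2005), 149–165.
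4. M. Couceiro, E. Lehtonen, Galois theory for sets of operations closed under permutation, cylindrification, and composition, *Algebra Universalis* 67 (2012), 273–297.
5. D. Geiger, Closed systems of functions and predicates, *Pacific J. Math.* 27 (1968), 95–100.
6. W. Harnau, Ein verallgemeinerter Relationenbegriff für die Algebra der mehrwertigen Logik I–III, *Rostock. Math. Kolloq.* (1985–1987).
7. L. Hellerstein, On generalized constraints and certificates, *Discrete Math.* 226 (2001), 211–232.
8. E. Jeřábek, Galois connection for multiple-output operations, *Algebra Universalis* 79 (2018); arXiv:1612.04353.
9. P. Jipsen, E. Lehtonen, R. Pöschel, $S$-preclones and the Galois connection ${}^S\mathrm{Pol}$–${}^S\mathrm{Inv}$, Parts I and II, arXiv:2306.00493 and arXiv:2611.33066.
10. E. Lehtonen, Closed classes of functions, generalized constraints, and clusters, *Algebra Universalis* 63 (2010), 203–234; arXiv:0810.3212.
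11. E. Lehtonen, Characterization of preclones by matrix collections, arXiv:0910.5607.
12. N. Pippenger, Galois theory for minors of finite functions, *Discrete Math.* 254 (2002), 405–419.
13. R. Pöschel, Concrete representation of algebraic structures and a general Galois theory, in *Contributions to General Algebra* (Klagenfurt, 1978), 249–272.
14. L. Szabó, Concrete representation of related structures of universal algebras I, *Acta Sci. Math. (Szeged)* 40 (1978), 175–184.
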